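\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\BC}{Bar}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title{Boundary Ideals of Koszul Cycles and the Golod Property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zoromski showed that a monomial cycle in the Koszul complex of a monomial ring bounds exactly when its coefficient lies in a certain boundary ideal. We extend this criterion to all Koszul cycles, and use it to characterize Golod monomial ideals in any number of variables by a finite list of ideal inclusions. In five variables, Zoromski's inclusions and two new ones suffice. It follows that Golodness is independent of the characteristic in five variables, and we show that in six it is not. Finally, we prove Zoromski's conjecture on Golod symmetric monomial ideals. More generally, for every symmetric monomial ideal we show that the Koszul complex is formal and compute the Poincar\'e series of the residue field.
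\end{abstract}

\section{Introduction}

Throughout, $k$ is a field, $I\subset(x_1,\dots,x_n)^2$ is a monomial ideal of $S=k[x_1,\dots,x_n]$, and $K$ is the Koszul complex of $R=S/I$. We consider three questions.
\begin{enumerate}
\item Which cycles of $K$ are boundaries?
\item Which inclusions of ideals characterize the Golod property of $I$?
\item What is the multiplicative structure of $K$ when $I$ is symmetric?
\end{enumerate}

The main theorem of Zoromski \cite[Theorem 1.1]{Zor} answers Question 1 for cycles with a single term: $\bar ue_\sigma$ bounds if and only if $u$ lies in an ideal $B_I^{n,\sigma}$ built from the circuits of a simplicial matroid. From four variables on, such cycles need not span the homology. We begin by removing the restriction to one term.

Let $E$ be the exterior algebra over $k$ on $e_1,\dots,e_n$, with differential $\partial e_i=1$. For $\sigma\subset[n]$, write $x_\sigma=\prod_{i\in\sigma}x_i$. Every element of $K_p$ of multidegree $\ba$ has the form
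\[
z(\ba):=\sum_\sigma z_\sigma\,\overline{x^{\ba}/x_\sigma}\,e_\sigma ,
\]
where $z=\sum z_\sigma e_\sigma\in E_p$ involves only subsets of $\supp\ba$. An element of $K$ bounds if and only if its multihomogeneous components do, so it suffices to treat these. A \textbf{circuit} is a minimal support $C\subset\binom{[n]}p$ of a non-zero linear form on $E_p$ that vanishes on $\partial E_{p+1}$. The form $\phi_C$ is determined by $C$ up to a scalar. The \textbf{boundary ideal} of $z$ is
\[
B_I(z):=\bigcap_{C:\ \phi_C(z)\neq0}\ \sum_{\sigma\in C}x_\sigma I,
\]
an empty intersection being $S$. Zoromski's ideal is $B_I^{n,\sigma}=B_I(e_\sigma):x_\sigma$.

\begin{theorem}\label{main}
Let $p\geq1$. An element $z(\ba)\in K_p$ is a boundary if and only if $x^{\ba}\in B_I(z)$. For every $z$, omitting any one circuit from the intersection makes this statement false for some $I$ and some cycle $z(\ba)$.
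\end{theorem}

\begin{example}
For $n=4$ and $z=e_{124}-e_{123}$, we have
$B_I(z)=x_1x_2x_3x_4\big([I:(x_1,x_2)]+[I:(x_3,x_4)]\big)$.
Thus for $I=(x_1,x_2)(x_3,x_4)$ the cycle $\bar x_3e_{124}-\bar x_4e_{123}$ does not bound.
\end{example}

Question 2 was answered in three variables by Dao and De Stefani \cite{DD}, and in four by Zoromski \cite[Theorem 1.5]{Zor}. Their inclusions express the vanishing of products of monomial cycles. In five variables even the vanishing of all products is insufficient, by an example of Katth\"an \cite{Kat17}. Theorem \ref{main} allows us to treat all products and Massey products at once.

For $A\subset[n]$, let $I_A$ be the ideal generated by the monomials of $I$ with support in $A$. For an ordered partition $\pi=(A_1|\cdots|A_\ell)$ of $A$, let $I_\pi=I_{A_1}+\dots+I_{A_\ell}$. In Section \ref{sec golod} we write down a finite complex $Q^A$, independent of $I$. Its basis consists of the elements $\pi\otimes e_\sigma$, where $\pi$ has at least two blocks and $\sigma\subset A$. Up to scalars it has finitely many non-zero cycles of minimal support, which we call elementary. For such a cycle $\nu=\sum\nu_{\pi,\sigma}\,\pi\otimes e_\sigma$, put
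\[
M_I(\nu):=(x_A)\cap\bigcap_{\nu_{\pi,\sigma}\ne0}x_\sigma I_\pi,
\qquad
z_\nu:=e_{\min A}\wedge\sum_{\pi\text{ with two blocks}}\ \sum_\sigma\nu_{\pi,\sigma}e_\sigma .
\]

\begin{theorem}\label{all n}
A monomial ideal $I$ is Golod if and only if $M_I(\nu)\subset B_I(z_\nu)$ for every $A\subset[n]$ with $|A|\ge2$ and every elementary cycle $\nu$ of $Q^A$.
\end{theorem}

The list of inclusions depends only on $n$ and the characteristic of $k$. In this it differs from Berglund's criterion \cite[Theorem 3]{Ber}, which uses the homology of complexes built from the generators of $I$. The list is long and in general redundant. In five variables we can replace it by a short one. We abbreviate $I_{\{1,2\}}$ to $I_{12}$, and so on.

\begin{theorem}\label{five}
A monomial ideal $I\subset k[x_1,\dots,x_5]$ is Golod if and only if the following inclusions hold for every permutation of the indices:
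\begin{gather}
[I:(x_1,\dots,x_q)][I:(x_{q+1},\dots,x_p)]\subset B_I^{5,[p]}\qquad(1\le q<p\le5),\tag{G1}\label{G1}\\
[I:x_5]\,[I:(x_1,x_2)(x_3,x_4)]\subset[I:(x_1,x_2)]+[I:(x_3,x_4)],\tag{G2}\label{G2}\\
[I_{12}I_{34}I_5:x_{[5]}]\cap[I_{125}:x_2]\cap[I_{345}:x_4]\cap[I_{1234}:x_1x_3]\subset[I:x_1]+[I:x_3].\tag{G3}\label{G3}
\end{gather}
Neither \eqref{G2} nor \eqref{G3} can be omitted.
\end{theorem}

Katth\"an \cite{Kat16} showed that the Golod property of a monomial ideal can depend on the field. We find the exact number of variables at which this begins. In particular, Theorem \ref{five} is the last classification that can be free of the characteristic.

\begin{theorem}\label{char}
The Golod property of monomial ideals in $n$ variables is independent of $k$ if and only if $n\le5$.
\end{theorem}

We turn to Question 3. The ideal $I$ is \textbf{symmetric} if it is fixed by all permutations of the variables. Zoromski conjectured that a symmetric monomial ideal is Golod whenever products of monomial cycles vanish, and proved this for $n\le4$ and for ideals generated by one orbit \cite[Theorems 1.5 and 1.9]{Zor}. We prove the conjecture. For $c\ge1$, set
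\[
q_c=\min\{q\in[n]:x_1(x_1\cdots x_q)^c\in I\},\qquad
r_c=\min\{r\in[n]:(x_1\cdots x_r)^c\in I\},
\]
with $\min\emptyset=n+1$. Then $q_c\le r_c$, with equality for large $c$.

\begin{theorem}\label{conj}
For a symmetric monomial ideal $I$, the following are equivalent:
\begin{enumerate}
\item $I$ is Golod;
\item all products of monomial cycles of positive degree vanish in $H(K)$;
\item $r_c\le2q_c$ for all $c\ge1$.
\end{enumerate}
\end{theorem}

The equivalence of (2) and (3) is a form of \cite[Theorem 1.7]{Zor}. We deduce Theorem \ref{conj} from a structure theorem that also covers the ideals which are not Golod. Write $\beta_i=\dim_kH_i(K)$ and $P_k^R(t)=\sum_i\dim_k\Tor_i^R(k,k)t^i$, and put
\[
F_{q,s}=\sum_{j=s}^n\binom nj(-t)^{\lfloor(j-s)/q\rfloor}t^j,
\qquad
\Phi_{q,r}=\sum_{j=2q}^{r-1}\binom njt^{j+1}+t^2(F_{q,2q}-F_{q,r}).
\]

\begin{theorem}\label{structure}
Let $I$ be a symmetric monomial ideal.
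\begin{enumerate}
\item[(a)] The dg algebra $K$ is formal, that is, quasi-isomorphic to $H(K)$. There is an isomorphism of graded algebras without unit
\[
H_{\ge1}(K)\cong W\times\prod_{c\ge1}E_{\ge q_c}/E_{\ge r_c},\qquad\text{where }W^2=0.
\]
\item[(b)] The Poincar\'e series of $k$ is
\[
P_k^R(t)=\frac{(1+t)^n}{1-\sum_{i\ge1}\beta_it^{i+1}+\sum_{c:\ r_c>2q_c}\Phi_{q_c,r_c}}.
\]
\end{enumerate}
\end{theorem}

The numbers $\beta_i$ are given by the formula of Murai and Raicu \cite{MR}.

\begin{example}
De Stefani's non-Golod product $I=(x_1,\dots,x_4)(x_1^2,\dots,x_4^2)$ from \cite{DeS} has $(\beta_1,\dots,\beta_4)=(16,30,20,5)$. Only $c=1$ has $r_c>2q_c$, with $(q_1,r_1)=(2,5)$ and $\Phi_{2,5}=t^5+t^6$. Hence
\[
P_k^R(t)=\frac{(1+t)^4}{1-16t^2-30t^3-20t^4-4t^5+t^6}.
\]
\end{example}

To prove (a), we look for representing cycles whose products are zero. This strategy comes from Herzog and Huneke \cite{HH} and Herzog and Maleki \cite{HM}. Briggs, Chau and De Stefani \cite{BCD} recently applied it in a modified Koszul complex to prove that lcm-strongly Golod ideals are Golod. Their criterion does not give Theorem \ref{conj}. For instance, the ideal in four variables generated by the orbits of $x_1^3x_2$ and $x_1^2x_2^2x_3^2$ satisfies (3), but it is not lcm-strongly Golod because it does not contain $x_1^2x_2x_3^2x_4$.

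\section{Preliminaries}

We describe the multigraded pieces of $K$, simplify its product, and put the Golod condition in a linear form.

\subsection{Multigraded Pieces of the Koszul Complex}

Let $\ba\neq0$ have support $A$, and let $E^A\subset E$ be the subalgebra generated by the $e_i$ with $i\in A$. The map $z\mapsto z(\ba)$ is a surjection of complexes $E^A\to K_{\ba}$. Its kernel is the span $E(\Delta_{\ba})$ of the $e_\sigma$ with $\sigma$ in the simplicial complex
\[
\Delta_{\ba}=\{\sigma:x^{\ba}\in x_\sigma I\}.
\]
Multiplication by $e_i$, for any $i\in A$, contracts $E^A$. This gives the familiar isomorphism \cite[Theorem 1.34]{MS}
\begin{equation}\label{hochster}
H_p(K)_{\ba}\cong\widetilde H_{p-2}(\Delta_{\ba};k),\qquad[z(\ba)]\mapsto[\partial z].
\end{equation}
Products are given by $z(\ba)\,w(\bb)=(z\wedge w)(\ba+\bb)$.

Let $V$ be a subspace of a finite-dimensional vector space with a fixed basis. A non-zero vector of $V$ is \textbf{elementary} if its support in this basis is minimal. It is then determined by its support up to a scalar. Every $v\in V$ is a linear combination of elementary vectors with support inside that of $v$: subtract a multiple of one of them to shrink the support, and repeat.

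\subsection{Multiplication and Disjoint Supports}

From now on, a dg algebra $D$ is $\mathbb N^n$-graded, finite-dimensional in each multidegree, and equal to $k$ in multidegree $0$. We write $D_+$ for the sum of the other multidegrees. When speaking of the support of a multihomogeneous element of $D$, we mean the support of its multidegree.

Let $D^\circ$ be the complex $D$ with the following product: two multihomogeneous elements multiply as in $D$ if their supports are disjoint, and to zero otherwise. This product is associative. It satisfies the Leibniz rule because the differential preserves multidegrees. The next lemma is in the spirit of the reduced Koszul complexes used in \cite{BCD}.

\begin{lemma}\label{circ}
The dg algebras $K$ and $K^\circ$ are linked by quasi-isomorphisms that induce the identity of $H(K)$. In particular, classes with overlapping supports have product zero in $H(K)$.
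\end{lemma}

\begin{proof}
Let $T$ be the Taylor resolution of $R$ and $K^S$ the Koszul complex of $S$. There are quasi-isomorphisms of dg algebras $K\leftarrow T\otimes_SK^S\to T\otimes_Sk$; see \cite[Section 2.2]{Kat17}. The product of Taylor basis elements of multidegrees $\ba$ and $\bb$ is a multiple of $\gcd(x^{\ba},x^{\bb})$, so $(T\otimes_Sk)^\circ=T\otimes_Sk$. The functor $D\mapsto D^\circ$ does not change underlying complexes. We therefore get quasi-isomorphisms
\[
K\leftarrow T\otimes_SK^S\to T\otimes_Sk\leftarrow(T\otimes_SK^S)^\circ\to K^\circ.\qedhere
\]
\end{proof}

\subsection{The Bar Construction and Golodness}

Recall that $I$ is \textbf{Golod} if $P^R_k(t)=(1+t)^n/(1-\sum_{i\ge1}\beta_it^{i+1})$.

The bar construction is $\BC(D)=\bigoplus_{\ell\ge0}D_+^{\otimes\ell}$, with homological degrees in $D_+^{\otimes\ell}$ raised by the length $\ell$. On this summand the differential is
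\[
d=\sum_{j=1}^{\ell-1}(-1)^jm_j+(-1)^\ell\partial,
\]
where $m_j$ multiplies the factors $j$ and $j+1$, and $\partial$ is the differential of the tensor product. Its homology is $\Tor^D(k,k)$, whose Hilbert series we denote by $P_D(t)$. The inclusion of the tensors of length one induces the \textbf{suspension} $H(D_+)\to H(\BC(D))$.

The following is a standard form of Golod's criterion; see \cite{GM} for the relation between the suspension and Massey products. We include the proof.

\begin{lemma}\label{susp}
Let $D$ be linked to $K$ by quasi-isomorphisms of dg algebras. Then $P_k^R(t)=(1+t)^nP_D(t)$, and $I$ is Golod if and only if the suspension of $D$ is injective.
\end{lemma}

\begin{proof}
The filtration by length is finite in each multidegree. It gives a spectral sequence with $\mathcal E^1_\ell=H(D_+)^{\otimes\ell}$ converging to $H(\BC(D))$. Hence $P_D=P_K$. The acyclic closure $X$ of $k$ over $R$ is semifree over $K$, and it is a minimal $R$-free resolution \cite[Theorem 6.3.5]{Avr}. So $k\otimes_KX$ has zero differential, and counting ranks gives $P_k^R=(1+t)^nP_K$.

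It follows that $I$ is Golod if and only if the spectral sequence degenerates at $\mathcal E^1$. The suspension is injective if and only if every differential into the column $\ell=1$ is zero, so degeneration implies injectivity. For the converse, $\BC(D)$ is a dg coalgebra under deconcatenation. The dual spectral sequence is thus multiplicative, and its first page is generated by the column $\ell=1$. If all differentials vanish on that column, they vanish everywhere, by induction on the page.
\end{proof}

Let $\mathcal B\subset\BC(K^\circ)$ be spanned by the tensors of positive length whose factors have pairwise disjoint supports. It is a subcomplex. So is the span of the tensors with two overlapping factors, by the definition of $K^\circ$. Thus $\mathcal B$ is a direct summand containing all tensors of length one, and Lemmas \ref{circ} and \ref{susp} give the following.

\begin{corollary}\label{crit}
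The ideal $I$ is Golod if and only if $H_{\ge1}(K)\to H(\mathcal B)$ is injective. Equivalently, the differentials $d^{\ell-1}\colon\mathcal E^{\ell-1}_\ell\to\mathcal E^{\ell-1}_1$ in the length spectral sequence of $\mathcal B$ vanish for all $\ell\ge2$.
\end{corollary}

Here $\mathcal E^1_\ell$ is spanned by tensors of $\ell$ classes with pairwise disjoint supports. The map $d^{\ell-1}$ in the corollary takes values in a quotient of $H_{\ge2\ell-2}(K)$, and $d^1$ is the product up to sign. If the product is trivial, then $d^2$ is the triple Massey product:
\begin{equation}\label{massey}
d^2([\alpha]\otimes[\beta]\otimes[\gamma])=\pm[w\gamma-(-1)^{|\alpha|}\alpha w'],
\qquad\partial w=\alpha\beta,\quad\partial w'=\beta\gamma,
\end{equation}
for any multihomogeneous choice of the representatives and of $w,w'$.

\section{Boundary Ideals}

\subsection{Proof of Theorem \ref{main}}

The proof uses the same linear duality as in the monomial case \cite[Section 3.2]{Zor}.

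\begin{proof}
We may assume $z\neq0$, so that $A=\supp\ba$ is non-empty. The element $z(\ba)$ bounds if and only if $z\in\partial E^A+E(\Delta_{\ba})$. Fix $i\in A$. Sending $e_j$ to $e_i$ for all $j\notin A$ defines an algebra retraction $E\to E^A$ commuting with $\partial$. So the condition is equivalent to $z\in\partial E+E(\Delta_{\ba})$.

By duality, this holds if and only if $\phi(z)=0$ for every linear form $\phi$ on $E_p$ that vanishes on $\partial E_{p+1}$ and has support disjoint from $\Delta_{\ba}$. These forms are spanned by the elementary ones among them, which are the $\phi_C$ with $C\cap\Delta_{\ba}=\emptyset$. Hence $z(\ba)$ bounds if and only if every circuit with $\phi_C(z)\ne0$ meets $\Delta_{\ba}$. A circuit $C$ meets $\Delta_{\ba}$ exactly when $x^{\ba}\in\sum_{\sigma\in C}x_\sigma I$. This proves the first statement.

Now fix $C$ with $\phi_C(z)\ne0$, and let $\ba=(3,\dots,3)$. Let $I$ be generated by the monomials $x^{\ba}/x_\sigma$ with $|\sigma|\le p$ and $\sigma\notin C$. These sets $\sigma$ are exactly the faces of $\Delta_{\ba}$. Thus $z(\ba)$ is a cycle, and it does not bound because $C$ misses $\Delta_{\ba}$. Every other circuit meets $\Delta_{\ba}$, as it is not contained in $C$.
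\end{proof}

We will need one family of boundary ideals explicitly. Write $\epsilon_i=(-1)^{i-1}e_{[n]\setminus i}$.

\begin{proposition}\label{codim one}
Let $\emptyset\ne A\subsetneq[n]$ and $z=\sum_{i\in A}\epsilon_i$. Then
\[
B_I(z):x_{[n]}=[I:(x_i:i\in A)]+[I:(x_j:j\notin A)].
\]
\end{proposition}

\begin{proof}
Since $\partial e_{[n]}=\sum_i\epsilon_i$, the forms $\phi_C$ are the differences $\epsilon_i^*-\epsilon_j^*$ of dual basis vectors. The left side is therefore $\bigcap_{i\in A,\,j\notin A}([I:x_i]+[I:x_j])$. Sums and intersections of monomial ideals distribute over each other, which gives the right side.
\end{proof}

\subsection{Products of Arbitrary Cycles}

For $z\in E_p$ with $p\ge1$, let
\[
Z_I(z)=\bigcap_{z_\sigma\ne0}(x_\sigma)\ \cap\bigcap_{(\partial z)_\rho\ne0}x_\rho I .
\]
Then $x^{\ba}\in Z_I(z)$ if and only if $z(\ba)$ is defined and is a cycle. By Theorem \ref{main}, the inclusion
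\begin{equation}\label{product}
Z_I(z)Z_I(w)\subset B_I(z\wedge w)
\end{equation}
holds if and only if every product of cycles $z(\ba)w(\bb)$ bounds. For $z=e_\sigma$ and $w=e_\tau$ these are the inclusions of \cite[Theorem 1.4]{Zor}. Finitely many more account for all products.

\begin{corollary}
The product on $H_{\ge1}(K)$ is trivial if and only if \eqref{product} holds for all $z$ and $w$ of the form $e_i\wedge y$, with $i\in[n]$ and $y$ an elementary cycle of $E$.
\end{corollary}

\begin{proof}
The cycles of $E(\Delta_{\ba})$ are spanned by elementary cycles $y$ of $E$, and $\partial(e_i\wedge y)=y$. By \eqref{hochster}, the corresponding cycles $(e_i\wedge y)(\ba)$ with $i\in\supp\ba$ span $H(K)_{\ba}$.
\end{proof}

\section{Golod Monomial Ideals}\label{sec golod}

\subsection{Any Number of Variables}

For non-empty $A\subset[n]$, let $U^A=\bigoplus_\pi\pi\otimes E^A$, where $\pi=(A_1|\cdots|A_\ell)$ runs over the ordered partitions of $A$ into non-empty blocks. Give $\pi\otimes e_\sigma$ the degree $\ell+|\sigma|$, and set
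\[
d(\pi\otimes z)=\sum_{j=1}^{\ell-1}(-1)^j(A_1|\cdots|A_j\cup A_{j+1}|\cdots|A_\ell)\otimes z+(-1)^\ell\pi\otimes\partial z .
\]
The complex $U^A$ is exact, since filtering by $\ell$ leaves a sum of copies of $E^A$. We identify its one-block part with $E^A$, on which $d=-\partial$. Define $Q^A=U^A/E^A$, and regard its elements as elements of $U^A$ with no one-block term. Ordered partitions play a similar role in the homotopy Golod conditions of Beben and Grbi\'c \cite{BG}.

The formula for $z_\nu$ in the introduction makes sense for every cycle $\nu$ of $Q^A$, and is linear in $\nu$. Computed in $U^A$, the element $d\nu$ is a cycle of $E^A$, namely $-\sum\nu_{\pi,\sigma}e_\sigma$ with $\pi$ running over the partitions with two blocks. Therefore
\begin{equation}\label{znu}
dz_\nu=d\nu\quad\text{in }U^A.
\end{equation}
Elementary cycles $\nu$ are homogeneous, and hence so are the corresponding $z_\nu$.

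\begin{proof}[Proof of Theorem \ref{all n}]
Fix $\ba\ne0$ with support $A$. The complex $\mathcal B_{\ba}$ is the sum, over the ordered partitions $\pi$ of $A$, of the spaces $K_{\ba|A_1}\otimes\dots\otimes K_{\ba|A_\ell}$. Here $\ba|A_j$ agrees with $\ba$ on $A_j$ and is zero elsewhere. Multiplication is an isomorphism of complexes $E^{A_1}\otimes\dots\otimes E^{A_\ell}\to E^A$, compatible with merging adjacent blocks. So there is a surjection of complexes $U^A\to\mathcal B_{\ba}$. Its kernel $N$ is spanned by the $\pi\otimes e_\sigma$ for which $x^{\ba|A_j}/x_{\sigma\cap A_j}\in I$ for some $j$. That is,
\[
N=\operatorname{span}\{\pi\otimes e_\sigma:x^{\ba}\in x_\sigma I_\pi\},\qquad N\cap E^A=E(\Delta_{\ba}).
\]

We claim that the kernel of $H(K_{\ba})\to H(\mathcal B_{\ba})$ consists of the classes $[z_\nu(\ba)]$, where $\nu\in N$ is a cycle of $Q^A$. Given such a $\nu$, equation \eqref{znu} shows that $dz_\nu\in N\cap E^A$, so $z_\nu(\ba)$ is a cycle. It also shows that $z_\nu-\nu$ is a cycle of the exact complex $U^A$. Hence $z_\nu$ bounds in $U^A/N$.

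Conversely, suppose a cycle $z(\ba)$ bounds in $U^A/N$. Write $z=dw+\nu'+\nu$, where $\nu'\in N\cap E^A$ and $\nu\in N$ has no one-block term. Then $d\nu=d(z-\nu')\in E^A$, so $\nu$ is a cycle of $Q^A$. By \eqref{znu}, $z-\nu'-z_\nu$ is a cycle of $E^A$, and thus a boundary. So $[z(\ba)]=[z_\nu(\ba)]$, and the claim follows.

The cycles of $Q^A$ in $N$ are spanned by the elementary cycles in $N$. An elementary cycle $\nu$ lies in $N$ exactly when $x^{\ba}\in M_I(\nu)$. By Theorem \ref{main}, the map $H(K_{\ba})\to H(\mathcal B_{\ba})$ is therefore injective if and only if
\[
x^{\ba}\in M_I(\nu)\ \Longrightarrow\ x^{\ba}\in B_I(z_\nu)\qquad\text{for every elementary cycle $\nu$ of }Q^A.
\]
This condition is empty when $|A|=1$. Since $M_I(\nu)$ is generated by monomials with support exactly $A$, Corollary \ref{crit} finishes the proof.
\end{proof}

\begin{example}
Let $n=2$ and $\nu=(1|2)\otimes(e_2-e_1)$. Then $z_\nu=e_{12}$, and the inclusion is equivalent to $(I_1+I_2):(x_1,x_2)\subset I$. It fails exactly for the complete intersections $I=(x_1^a,x_2^b)$.
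\end{example}

\subsection{Five Variables}

We treat products and triple Massey products in turn.

\begin{proposition}\label{five products}
For $n=5$, the product on $H_{\ge1}(K)$ is trivial if and only if \eqref{G1} and \eqref{G2} hold for every permutation of the indices.
\end{proposition}

\begin{proof}
The inclusions \eqref{G1} say that products of monomial cycles vanish \cite[Theorem 1.4]{Zor}. To interpret \eqref{G2}, let $z=e_{124}-e_{123}$. Then $\partial z=(e_2-e_1)\wedge(e_4-e_3)$ is a quadrilateral, and
\[
Z_I(z)=x_{[4]}[I:(x_1,x_2)(x_3,x_4)],\qquad Z_I(e_5)=x_5[I:x_5],\qquad z\wedge e_5=\epsilon_3+\epsilon_4.
\]
By Proposition \ref{codim one}, inclusion \eqref{product} for $z$ and $e_5$ says that the left side of \eqref{G2} lies in $[I:(x_3,x_4)]+[I:(x_1,x_2,x_5)]$. That left side is contained in $I:x_5$. So \eqref{G2} holds if and only if all products of cycles $z(\ba)e_5(\bb)$ bound.

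It remains to see that these products suffice. By Lemma \ref{circ}, we need only multiply classes with disjoint supports, so each support has at most four elements. For a complex on at most four vertices, $\widetilde H_{-1}$, $\widetilde H_0$ and $\widetilde H_2$ are spanned by cycles of the form $\partial e_\sigma$, while $\widetilde H_1$ is spanned by triangles and quadrilaterals. By \eqref{hochster}, each class is a combination of monomial cycles and of permutations of $z(\ba)$. The latter occur only when the support has four elements. The other support is then a single index $i$, and the other class is a multiple of $[e_i(\bb)]$.
\end{proof}

\begin{proposition}\label{five massey}
Let $n=5$, and suppose the product on $H_{\ge1}(K)$ is trivial. Then $I$ is Golod if and only if \eqref{G3} holds for every permutation of the indices.
\end{proposition}

\begin{proof}
Since $H_{\ge6}(K)=0$, Corollary \ref{crit} shows that $I$ is Golod if and only if the triple products \eqref{massey} of classes with disjoint supports vanish.

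\emph{Step 1: the meaning of \eqref{G3}.} For a monomial $u$, write $x^{\ba}=ux_{[5]}=fgh$, where $f,g,h$ have supports $\{1,2\},\{3,4\},\{5\}$. Put $x^{\bb}=fg$. Then $u$ lies in the left side of \eqref{G3} if and only if $24\in\Delta_{\bb}$ and
\begin{equation}\label{fgh}
f,\quad g,\quad h,\quad\frac{fh}{x_1x_5},\quad\frac{gh}{x_3x_5}\quad\text{all lie in }I.
\end{equation}
Assume \eqref{fgh}. The cycles $\alpha=\overline{f/x_1}\,e_1$, $\beta=\overline{g/x_3}\,e_3$ and $\gamma=\overline{h/x_5}\,e_5$ satisfy $\alpha\gamma=\beta\gamma=0$ and $\alpha\beta=e_{13}(\bb)$. Choose $w$ with $\partial w=\alpha\beta$. The triple product of the three classes is zero if $\gamma$ is in the middle, and is $\pm[w\gamma]$ in every other order.

The complex $\Delta_{\bb}$ contains $12$ and $34$. As $e_{13}(\bb)$ bounds, the vertices $1$ and $3$ are connected in $\Delta_{\bb}$. So $\Delta_{\bb}$ contains at least one of the edges below, and each edge provides a choice of $w$:
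\[
\begin{array}{c|cccc}
\text{edge}&13&23&14&24\\ \hline
w&0&-e_{123}(\bb)&e_{134}(\bb)&(e_{234}-e_{123})(\bb)\\
w\gamma&0&0&0&e_{2345}(\ba)
\end{array}
\]
The last row follows from $ux_2,ux_4\in I$, which hold by \eqref{fgh}. Since also $ux_5\in I$, Proposition \ref{codim one} shows that $e_{2345}(\ba)$ bounds if and only if $u\in[I:x_1]+[I:x_3]$. Thus \eqref{G3} holds if and only if these triple products vanish for all $f,g,h$ satisfying \eqref{fgh}. In particular, \eqref{G3} is necessary.

\emph{Step 2: there are no other triple products.} Take three non-zero homogeneous classes with disjoint supports and total multidegree $\ba$. Call a class \emph{full} if its homological degree equals the size of its support. A non-zero class supported on one index is full.

Suppose two of the classes are full. Their product is a scalar multiple of $e_{A'}(\ba')$, where $A'$ is the union of their supports and $\ba'=\ba|A'$. This element bounds, and $K_{\ba'}$ vanishes above degree $|A'|$. So $x^{\ba'}/x_{A'}\in I$. Then $K_{\ba}=0$, and the triple product vanishes.

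Otherwise the supports have sizes $2,2,1$, and all three classes have degree one. After permuting the indices, they correspond to minimal generators $f,g,h$ of $I$ with supports $\{1,2\},\{3,4\},\{5\}$. The product $\overline{fh/(x_1x_5)}\,e_{15}$ bounds, so it is a scalar multiple of $\partial(\overline{fh/(x_1x_2x_5)}\,e_{125})$. If the scalar is zero, then $fh/(x_1x_5)\in I$. If not, the coefficient of $e_{25}$ shows that $fh/(x_2x_5)\in I$. The same argument applies to $g$ and $h$. After exchanging $1$ with $2$ and $3$ with $4$ where necessary, \eqref{fgh} holds, and the classes are multiples of $[\alpha],[\beta],[\gamma]$. Step 1 now applies.
\end{proof}

\subsection{Sharpness and the Characteristic}

The next construction turns an inclusion of simplicial complexes into a product in Koszul homology.

\begin{proposition}\label{pair}
Let $n=m+1\geq3$, and let $\Gamma\subset\Sigma$ be non-empty simplicial complexes on $[m]$ with $[m]\notin\Sigma$. Put
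\[
J_0=(x_{[m]}x_{[m]\setminus\sigma}:\sigma\in\Gamma),\qquad
J_1=(x_{[m]\setminus\sigma}^2:\sigma\in\Sigma),\qquad
I=J_0+x_nJ_1+(x_n^2).
\]
Then $I$ is Golod if and only if $\widetilde H_*(\Gamma;k)\to\widetilde H_*(\Sigma;k)$ is zero. The only products of multihomogeneous classes in $H_{\geq 1}(K)$ that can be non-zero are those of multiples of $[\bar x_ne_n]$ with $H(K)_{(2,\dots,2,0)}\cong\widetilde H_*(\Gamma;k)$.
\end{proposition}

\begin{proof}
By the Taylor resolution, the multidegree of a non-zero class is that of a least common multiple of generators. Its support therefore contains $n$ or equals $[m]$. No three such supports are pairwise disjoint, so by Corollary \ref{crit} the ideal $I$ is Golod exactly when products vanish. Two such supports are disjoint only if they are $[m]$ and $\{n\}$. The classes with support $\{n\}$ are the multiples of $[\gamma]$, where $\gamma=\bar x_ne_n$.

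View $J_0\subset J_1$ as ideals of $S'=k[x_1,\dots,x_m]$, and let $0\ne\bb\in\mathbb N^m$. Right multiplication by $\gamma$ from $K_{(\bb,0)}$ to $K_{(\bb,2)}$ is the natural map between the Koszul complexes of $S'/J_0$ and $S'/J_1$ in multidegree $\bb$. The source has homology only if all $b_i\in\{1,2\}$, and the target only if all $b_i\in\{0,2\}$. This leaves $\bb=(2,\dots,2)$. There \eqref{hochster} identifies the map with $\widetilde H_*(\Gamma;k)\to\widetilde H_*(\Sigma;k)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{five}]
Propositions \ref{five products} and \ref{five massey} give the classification.

To see that \eqref{G2} is needed, apply Proposition \ref{pair} with $m=4$ and $\Gamma=\Sigma$ a quadrilateral. The ideal is not Golod. Products of monomial cycles vanish because $\Gamma$ contains no boundary of a triangle, so \eqref{G1} holds. Every permutation of \eqref{G3} holds because $I_{ij}=0$ for $i,j\le4$.

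To see that \eqref{G3} is needed, take Katth\"an's ideal
\[
(x_1x_2^2,\ x_3x_4^2,\ x_5^3,\ x_1x_2x_3x_4,\ x_2^2x_5^2,\ x_4^2x_5^2,\ x_1x_3x_5,\ x_2^2x_4^2x_5).
\]
Its Koszul homology has trivial product \cite[Theorem 3.1]{Kat17}, so \eqref{G1} and \eqref{G2} hold. The monomial $x_2x_4x_5^2$ violates \eqref{G3}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{char}]
Adjoining a variable does not affect Golodness, so it suffices to treat $n=5$ and $n=6$.

For $n=5$, the circuits for $p=2$ are the bonds of the complete graph, and those for $p=3$ are obtained from its cycles by complementing each edge \cite[Section 3.1]{Zor}. For $p=4$ they are all pairs, and for $p=5$ the only circuit is $\{[5]\}$. Hence none of the inclusions in Theorem \ref{five} depends on $k$.

For $n=6$, let $\Sigma$ be the M\"obius band with triangles $\{i,i+1,i+2\}$, indices modulo $5$. Let $\Gamma$ be its boundary, with edges $\{i,i+2\}$. Both are homotopy equivalent to a circle, and the map on $\widetilde H_1$ is multiplication by $2$. So the ideal of Proposition \ref{pair} is Golod if and only if $k$ has characteristic $2$.
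\end{proof}

\section{Symmetric Monomial Ideals}

In this section $I$ is symmetric. We write $\deg_lu$ for the exponent of $x_l$ in a monomial $u$.

\subsection{Formality and Golodness}

For each $\ba\ne0$, choose an index $i=i(\ba)$ at which $\ba$ takes its \emph{smallest positive} value. Let $L_{\ba}\subset K_{\ba}$ be spanned by the terms $\bar ue_\sigma$ with $i\in\sigma$ and $x_iu\in I$.

\begin{lemma}\label{cone}
The space $L_{\ba}$ is a subcomplex, and $L_{\ba}\to K_{\ba}$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
Let $A=\supp\ba$ and $\Delta'=\{\sigma\subset A:\sigma\setminus i\in\Delta_{\ba}\}$. This simplicial complex contains $\Delta_{\ba}$, and $L_{\ba}=E(\Delta')/E(\Delta_{\ba})$. Multiplication by $e_i$ preserves $E(\Delta')$, so it contracts $K_{\ba}/L_{\ba}=E^A/E(\Delta')$.
\end{proof}

For $c\ge1$ and $q_c\le|A|<r_c$, call $y_{c,A}=\overline{x_A^c}\,e_A$ a \textbf{special cycle}. It is non-zero, and by symmetry $x_lx_A^c\in I$ for every $l\in A$. So in its multidegree $\ba$ we have $K_{\ba}=L_{\ba}=k\,y_{c,A}$.

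\begin{lemma}\label{swap}
Let $\ba$ and $\bb$ have disjoint supports $A$ and $A'$. Let $\bar ue_\sigma$ and $\bar ve_\tau$ be terms spanning $L_{\ba}$ and $L_{\bb}$ as above. If their product is non-zero, then they are special cycles $y_{c,A}$ and $y_{c,A'}$ with the same $c$.
\end{lemma}

\begin{proof}
We use a transposition, as in \cite[Section 5.1]{Zor}. Let $i=i(\ba)$ and $j=i(\bb)$. We have $x_iu\in I$, $x_jv\in I$ and $uv\notin I$, and $\deg_i(x_iu)=a_i$. If $\deg_{l'}v\ge a_i$ for some $l'\in A'$, then the transposition $(i\ l')$ carries $x_iu$ to a divisor of $uv$, which is impossible. So $\deg_{l'}v\le a_i-1$ for all $l'\in A'$. Likewise $\deg_lu\le b_j-1$ for all $l\in A$. By the choice of $i$ and $j$, for all $l\in A$ and $l'\in A'$,
\[
a_i-1\le a_l-1\le\deg_lu\le b_j-1\le b_{l'}-1\le\deg_{l'}v\le a_i-1 .
\]
All these numbers are therefore equal, say to $c$. Hence $u=x_A^c$, $\sigma=A$, $v=x_{A'}^c$ and $\tau=A'$. Since $I$ contains no variable, $c\ge1$. Finally, $x_iu\in I$ and $u\notin I$ give $q_c\le|A|<r_c$, and similarly for $A'$.
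\end{proof}

\begin{proof}[Proof of Theorem \ref{structure}(a)]
In each non-zero multidegree $\ba$ that contains no special cycle, use Lemma \ref{cone} to choose cycles in $L_{\ba}$ representing a basis of $H(K)_{\ba}$. Let $W$ be the span of all these cycles, and let $Y_c$ be the span of the special cycles $y_{c,A}$. The subspace
\[
H=k\oplus W\oplus\bigoplus_{c\ge1}Y_c\ \subset K^\circ
\]
consists of cycles and maps isomorphically onto $H(K)$.

In $K^\circ$, Lemma \ref{swap} gives $W\cdot H_+=0$, and $Y_cY_{c'}=0$ for $c\ne c'$. For disjoint $A$ and $A'$ we have $y_{c,A}\,y_{c,A'}=\overline{x_{A\cup A'}^c}\,e_A\wedge e_{A'}$, which is zero exactly when $|A\cup A'|\ge r_c$. For overlapping sets the product is zero. So $y_{c,A}\mapsto e_A$ is an algebra isomorphism $Y_c\cong E_{\ge q_c}/E_{\ge r_c}$. Thus $H$ is a subalgebra of $K^\circ$ of the stated form, and its inclusion is a quasi-isomorphism. Now apply Lemma \ref{circ}.
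\end{proof}

\begin{proof}[Proof of Theorem \ref{conj}]
Products vanish in the Koszul homology of a Golod ring, so (1) implies (2). If $r_c>2q_c$, then $2q_c\le n$, and two special cycles on disjoint sets of size $q_c$ have non-zero product in homology. So (2) implies (3). If (3) holds, then $H_+^2=0$ and $\BC(H)$ has zero differential. By Lemma \ref{susp}, $I$ is Golod.
\end{proof}

\subsection{The Poincar\'e Series}

It remains to compute $\Tor$ over the algebras $k\oplus E_{\ge q}/E_{\ge r}$. In this subsection $E$ has zero differential. Fix $q\ge1$ and put $G=k\oplus E_{\ge q}$. For a graded $G$-module $M$, let $P_G^M(t)$ be the Hilbert series of $\Tor^G(M,k)$ with respect to the sum of the homological and exterior degrees.

\begin{lemma}\label{words}
\begin{enumerate}
\item[(a)] For $s\ge q$, the map $\Tor^G(E_{\ge s+q},k)\to\Tor^G(E_{\ge s},k)$ is zero.
\item[(b)] For $r\ge2q$, the map $\Tor^G(k,k)\to\Tor^{G/E_{\ge r}}(k,k)$ is injective.
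\end{enumerate}
\end{lemma}

\begin{proof}
We adapt Priddy's filtration for algebras with a PBW basis \cite{Pri}. The bar complex $\bigoplus_iE_{\ge s}\otimes G_+^{\otimes i}$ computes $\Tor^G(E_{\ge s},k)$. It has a basis of \emph{cells} $(\sigma_0|\cdots|\sigma_i)$, where the $\sigma_j$ are subsets of $[n]$ with $|\sigma_0|\ge s$ and $|\sigma_j|\ge q$. The differential is a signed sum of the cells obtained by deleting one bar and merging the two adjacent sets. A term is zero if these sets meet.

Write each $\sigma_j$ in increasing order and cut it into consecutive pieces, called \emph{letters}, as follows. The \emph{nominal size} is $s$ for the first letter of $\sigma_0$, and $q$ for all other letters. Each letter of $\sigma_j$ other than the last has its nominal size, and the last exceeds its nominal size by one of $0,\dots,q-1$. The \emph{word} of a cell is the sequence of all its letters. Order letters by size and then lexicographically, and order words lexicographically.

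Call the gap between consecutive letters $\rho,\rho'$ of a word \emph{free} if $\rho$ has its nominal size and $\max\rho<\min\rho'$. The cells with a given word arise by placing bars in all non-free gaps and in an arbitrary set of free gaps. Deleting a bar from a free gap preserves the word.

Suppose we delete a bar from a non-free gap between disjoint sets $\sigma$ and $\tau$. The number of letters does not decrease, since $\lfloor x+y\rfloor\ge\lfloor x\rfloor+\lfloor y\rfloor$. Moreover the word becomes smaller. Indeed, if $\sigma$ has $m$ letters, then $\sigma\cup\tau$ has more than $m$. Each of its first $m$ letters thus has nominal size, and is the least possible letter in what remains of $\sigma\cup\tau$. These letters all agree with those of $\sigma$ only if the gap is free.

So words filter the complex. If a word $\omega$ has a free gap, its graded piece is exact: deleting the bar in that gap exhibits the piece as the mapping cone of an isomorphism.

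We claim that a cycle $\zeta$ bounds if all its cells have $i$ bars and at least $i+2$ letters. Let $\omega$ be the largest word occurring in $\zeta$. It has more than $i$ gaps, so it has a free gap. Hence there is a combination $\eta$ of cells with word $\omega$ such that $\zeta-d\eta$ involves only smaller words. These still have at least $i+2$ letters. There are finitely many cells with $i$ bars, so repeating this step proves the claim.

A cell with $i$ bars and $|\sigma_0|\ge s+q$ has at least $i+2$ letters, which gives (a). For (b) it suffices to treat $r=2q$, as $G\to G/E_{\ge2q}$ factors through $G/E_{\ge r}$. The part of $\BC(G)$ of positive length is, up to shift and sign, the complex above with $s=q$. The complex $\BC(G/E_{\ge2q})$ has zero differential. So if the class of a cycle maps to zero, each of its cells has some $|\sigma_j|\ge2q$. By the claim, the cycle bounds.
\end{proof}

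\begin{proposition}\label{truncated}
Let $r\ge2q$ and $\bar G=G/E_{\ge r}$. Then $1/P_{\bar G}=1-tF_{q,q}-t^2F_{q,r}$.
\end{proposition}

\begin{proof}
For $s\ge q$, the module $E_{\ge s}/E_{\ge s+q}$ is annihilated by $G_+$. By Lemma \ref{words}(a), the long exact sequence of $\Tor$ gives
\[
P_G^{E_{\ge s}}+tP_G^{E_{\ge s+q}}=P_G\sum_{j=s}^{s+q-1}\binom njt^j .
\]
Descending induction on $s$ yields $P_G^{E_{\ge s}}=F_{q,s}P_G$. Since $P_G=1+tP_G^{E_{\ge q}}$, we obtain $1/P_G=1-tF_{q,q}$.

We pass to $\bar G$ by the method of Levin \cite{Lev}. Let $X$ be a graded free resolution of $k$ over $G$, and let $\bar X=X/E_{\ge r}X$. Then $H_0(\bar X)=k$, and for $i\ge1$ the connecting map gives
\[
H_i(\bar X)\cong H_{i-1}(E_{\ge r}X)=\Tor^G_{i-1}(E_{\ge r},k).
\]
By Lemma \ref{words}(a), every cycle of $E_{\ge r}X$ bounds in $E_{\ge r-q}X$. So $H_{\ge1}(\bar X)$ is represented isomorphically by a graded space $V$ of cycles in $E_{\ge r-q}\bar X$. This space is annihilated by $\bar G_+$, and its Hilbert series is $tF_{q,r}P_G$. Thus $V$ is a subcomplex of $\bar G$-modules, and $\bar X/V\to k$ is a quasi-isomorphism.

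Applying $k\otimes^{\mathbf L}_{\bar G}-$ to $0\to V\to\bar X\to\bar X/V\to0$ gives a long exact sequence
\[
\cdots\to\Tor^{\bar G}(k,k)\otimes V\to\Tor^G(k,k)\to\Tor^{\bar G}(k,k)\to\cdots .
\]
The map $\Tor^G(k,k)\to\Tor^{\bar G}(k,k)$ is induced by $G\to\bar G$, so it is injective by Lemma \ref{words}(b). Hence $P_{\bar G}=P_G+t^2F_{q,r}P_GP_{\bar G}$. Divide by $P_GP_{\bar G}$ to finish.
\end{proof}

\begin{proof}[Proof of Theorem \ref{structure}(b)]
By Lemma \ref{susp}, $P_k^R=(1+t)^nP_H$, where $H$ is the algebra from part (a). We use the usual formula for fibre products. Suppose $D$ has zero differential and $D_+=D'_+\times D''_+$. Breaking tensors into maximal runs from $D'_+$ and from $D''_+$ splits $\BC(D)$ into alternating tensor products of the positive-length parts of $\BC(D')$ and $\BC(D'')$. This gives
\[
1/P_D-1=(1/P_{D'}-1)+(1/P_{D''}-1).
\]

A factor of $H_+$ with zero product contributes $-t$ times its Hilbert series to $1/P_H-1$. This covers $W$ and the $Y_c$ with $r_c\le2q_c$. Let $(q,r)=(q_c,r_c)$ with $r>2q$. By Proposition \ref{truncated} and the identity $F_{q,q}=\sum_{j=q}^{2q-1}\binom njt^j-tF_{q,2q}$, the factor $Y_c$ contributes
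\[
-tF_{q,q}-t^2F_{q,r}=-t\sum_{j=q}^{r-1}\binom njt^j+\Phi_{q,r}.
\]
This is $-t$ times its Hilbert series, plus $\Phi_{q,r}$. The Hilbert series of all the factors add up to $\sum_{i\ge1}\beta_it^i$, and the formula follows.
\end{proof}

\begin{thebibliography}{BCD26}

\bibitem[Avr98]{Avr} L. L. Avramov, \emph{Infinite free resolutions}, in Six Lectures on Commutative Algebra, Progr. Math. 166, Birkh\"auser, 1998, 1--118.

\bibitem[BG17]{BG} P. Beben and J. Grbi\'c, \emph{Configuration spaces and polyhedral products}, Adv. Math. 314 (2017); arXiv:1409.4462.

\bibitem[Ber06]{Ber} A. Berglund, \emph{Poincar\'e series of monomial rings}, J. Algebra 295 (2006), 211--230.

\bibitem[BCD26]{BCD} B. Briggs, T. Chau and A. De Stefani, \emph{Golod ideals in combinatorial commutative algebra}, arXiv:2605.19973.

\bibitem[DD19]{DD} H. Dao and A. De Stefani, \emph{On monomial Golod ideals}, arXiv:1902.00806.

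\bibitem[DeS16]{DeS} A. De Stefani, \emph{Products of ideals may not be Golod}, J. Pure Appl. Algebra 220 (2016), 2289--2306.

\bibitem[GM74]{GM} V. K. A. M. Gugenheim and J. P. May, \emph{On the theory and applications of differential torsion products}, Mem. Amer. Math. Soc. 142 (1974).

\bibitem[HH13]{HH} J. Herzog and C. Huneke, \emph{Ordinary and symbolic powers are Golod}, Adv. Math. 246 (2013), 89--99.

\bibitem[HM17]{HM} J. Herzog and R. Ahangari Maleki, \emph{Koszul cycles and Golod rings}, arXiv:1701.06738.

\bibitem[Kat16]{Kat16} L. Katth\"an, \emph{The Golod property for Stanley--Reisner rings in varying characteristic}, J. Pure Appl. Algebra 220 (2016); arXiv:1504.05037.

\bibitem[Kat17]{Kat17} L. Katth\"an, \emph{A non-Golod ring with a trivial product on its Koszul homology}, J. Algebra 479 (2017), 244--262.

\bibitem[Lev75]{Lev} G. Levin, \emph{Local rings and Golod homomorphisms}, J. Algebra 37 (1975), 266--289.

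\bibitem[MS05]{MS} E. Miller and B. Sturmfels, \emph{Combinatorial Commutative Algebra}, Grad. Texts in Math. 227, Springer, 2005.

\bibitem[MR20]{MR} S. Murai and C. Raicu, \emph{An equivariant Hochster's formula for $\mathfrak S_n$-invariant monomial ideals}, arXiv:2012.13732.

\bibitem[Pri70]{Pri} S. B. Priddy, \emph{Koszul resolutions}, Trans. Amer. Math. Soc. 152 (1970), 39--60.

\bibitem[Zor24]{Zor} J. Zoromski, \emph{Monomial cycles in Koszul homology}, arXiv:2409.07583.

\end{thebibliography}

\end{document}
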